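\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\def\CM{{\mathbb C}}\def\FM{{\mathbb F}}\def\PM{{\mathbb P}}\def\ZM{{\mathbb Z}}
\def\OC{{\mathcal O}}\def\SC{{\mathcal S}}\def\XC{{\mathcal X}}
\def\YC{{\mathcal Y}}\def\ZC{{\mathcal Z}}
\def\mub{{\boldsymbol\mu}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\def\GL{{\mathrm{GL}}}\def\SL{{\mathrm{SL}}}\def\SO{{\mathrm{SO}}}

\begin{document}

\title{Reflection groups and a smooth quintic with 85 lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using invariants of a complex reflection group of rank $2$, we construct a one-parameter family of smooth complex quintic surfaces containing exactly $85$ lines. The previous record was $75$, the number of lines on the Fermat quintic. Two other reflection groups yield smooth surfaces of degrees $10$ and $14$ with at least $356$ and $772$ lines, where the Fermat surfaces have $300$ and $588$.
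\end{abstract}

\maketitle

Invariants of finite reflection groups often define surfaces with unusually many curves. Bonnaf\'e and Sarti use them to obtain K3 surfaces of large Picard number~\cite{BoSa}, and Bonnaf\'e obtains one of Picard number $20$ from the Weyl group of type $\mathrm E_6$~\cite{E6}. We apply them here to the oldest problem of this kind: finding the maximal number $\ell(d)$ of lines on a smooth surface of degree $d$ in $\PM^3(\CM)$.

One has $\ell(3)=27$ and $\ell(4)=64$~\cite{Segre,RS64}, so the first open case is $d=5$. The Fermat surface shows that $\ell(d)\geqslant 3d^2$. Better examples were found in degrees $4$, $6$, $8$, $12$ and $20$, with $64$, $180$, $352$, $864$ and $1600$ lines~\cite{CHM,BS}. In all other degrees, the Fermat surface is the best example in the literature (see the last example of~\cite{BR}). In degree $5$, Xie~\cite{Xie} found a second surface with $75$ lines, known as the Barth quintic, and Rams and Sch\"utt~\cite{RS} proved that $\ell(5)\leqslant 127$. Our main result shows that $75$ is not the maximum (see Theorem~\ref{theo:5}):

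\bigskip

\noindent{\bf Theorem A.} {\it For every $t\in\CM\setminus\{0,64\}$, the quintic surface
$$z(x^4+8xy^3)+w(x^3y-y^4)=zw(w^3+tz^3)$$
is smooth and contains exactly $85$ lines. These surfaces fall into infinitely many projective equivalence classes.}

\bigskip

To our knowledge, this is the first odd degree in which the Fermat surface is shown not to be optimal. Our second result treats two further degrees (see Theorems~\ref{theo:10} and~\ref{theo:14}):

\bigskip

\noindent{\bf Theorem B.} {\it
\begin{itemize}
\item[(a)] There is a smooth complex surface of degree $10$ with at least $356$ lines.
\item[(b)] There is a smooth complex surface of degree $14$ with at least $772$ lines.
\end{itemize}}

\bigskip

We do not determine $\ell(d)$ in any of these degrees. In particular, for quintics we obtain $85\leqslant\ell(5)\leqslant 127$.

In degrees $5$ and $10$, most of the lines are graphs of linear maps $\CM^2\to\CM^2$. This is also how Segre, Caporaso--Harris--Mazur and Boissi\`ere--Sarti count lines on the surfaces $\phi(x,y)=\psi(z,w)$. Those surfaces have at most $3d^2$ lines in our three degrees~\cite[\S3]{BS}, so our equations have to mix the two pairs of variables. In degree $14$, we let a Weyl group act on the Klein quadric, as in Bonnaf\'e's constructions of the groups $G_{31}$ and $G_{32}$~\cite{G31,G32}, and we lift a Hermitian surface from characteristic $13$.

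\medskip

Section~\ref{sec:prelim} contains the notation and a lifting lemma, which is needed only in degree $14$. Theorem~A is proved in Section~\ref{sec:5}, and the two parts of Theorem~B in Sections~\ref{sec:10} and~\ref{sec:14}. These three sections are independent of each other. All our computations can be checked by hand.

\section{General notation, preliminaries}\label{sec:prelim}

The zero locus of a homogeneous polynomial $f$ in projective space is denoted by $\ZC(f)$. A binary form is \emph{separable} if it has no multiple linear factor, that is, if its gradient vanishes only at the origin. We write $\mub_n$ for the group of complex $n$-th roots of unity, and we fix a primitive cube root of unity $\omega$.

The following theorem~\cite{RS} is used only to show that our quintics contain no lines besides the $85$ that we construct.

\begin{theo}[Rams--Sch\"utt]\label{theo:RS}
A smooth quintic surface in $\PM^3(\CM)$ contains at most $127$ lines.
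\end{theo}

The next lemma is an equivariant form of Hensel's lemma.

\begin{lem}\label{lem:lift}
Let $\OC$ be a complete discrete valuation ring with residue field $k$, let $V=\OC^4$ and $V_k=V\otimes k$. Let $f$ be a form of degree $d\geqslant 3$ on $V$ whose reduction $f_0$ defines a smooth surface. Let $L_0\subset V_k$ be a $2$-dimensional subspace on which $f_0$ vanishes. Assume that there is a finite subgroup $S$ of $\GL(V)$ such that:
\begin{itemize}
\item[(1)] $|S|$ is invertible in $\OC$, and $S$ fixes $f$ and stabilizes $L_0$.
\item[(2)] $\dim\Sym^d(L_0^*)^S\leqslant\dim\Hom_S(L_0,V_k/L_0)$.
\end{itemize}
Then $L_0$ lifts to a direct summand of $V$ on which $f$ vanishes.
\end{lem}

\begin{proof}
By~(1), taking $S$-invariants commutes with reduction. Lifting an $S$-equivariant projector onto $L_0$, we get an $S$-stable decomposition $V=L\oplus L'$ in which $L$ lifts $L_0$. Consider the polynomial map between free $\OC$-modules
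$$P:\Hom_S(L,L')\longrightarrow\Sym^d(L^*)^S,\qquad P(\varphi)(u)=f(u+\varphi(u)).$$
Its reduction vanishes at $0$. In a basis of $L'$, the differential of this reduction at $0$ is $(\varphi_1,\varphi_2)\mapsto\varphi_1A_1+\varphi_2A_2$, where $A_1$, $A_2$ are the restrictions to $L_0$ of the two corresponding partial derivatives of $f_0$. The derivatives of $f_0$ along $L_0$ vanish on $L_0$, so $A_1$ and $A_2$ have no common zero in $\PM(L_0)$ by smoothness. They have degree $d-1\geqslant 2$ while $\varphi_1$, $\varphi_2$ are linear, so the differential is injective. By~(2), it is bijective. Hensel's lemma gives $\varphi$ reducing to $0$ with $P(\varphi)=0$, and the graph of $\varphi$ is the required summand.
\end{proof}

\section{Quintics with 85 lines}\label{sec:5}

For $t\in\CM$, let
$$\Phi=x^4+8xy^3,\qquad \Psi=x^3y-y^4,\qquad f_t=zw(w^3+tz^3),$$
and let
$$\XC_t=\ZC(z\Phi+w\Psi-f_t)\subset\PM^3(\CM).$$
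This surface contains the line $\Lambda$ defined by $z=w=0$. \emph{In this section we assume that $t\notin\{0,64\}$.} So $f_t$ is separable and prime to $w^3+64z^3$.

\begin{theo}\label{theo:5}
The surface $\XC_t$ is smooth and contains exactly $85$ lines. It is projectively equivalent to $\XC_{t'}$ for only finitely many values of $t'$.
\end{theo}

\begin{proof}
It is enough to establish the following four facts:
\begin{itemize}
\item[(A)] $\XC_t$ is smooth (Lemma~\ref{lem:smooth5}).
\item[(B)] Exactly $20$ other lines of $\XC_t$ meet $\Lambda$ (Lemma~\ref{lem:20}).
\item[(C)] Exactly $64$ lines of $\XC_t$ are disjoint from $\Lambda$ (Lemma~\ref{lem:64}).
\item[(D)] Each equivalence class occurs for finitely many $t$ (Lemma~\ref{lem:moduli}).
\end{itemize}
They are proved in the subsections below.
\end{proof}

\subsection{The reflection group}
Let $N$ be the group of all elements of $\GL_2(\CM)$ which fix both $\Phi$ and $\Psi$. Consider the two reflections
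$$s=\frac1{\sqrt3}\begin{pmatrix}1&2\\1&-1\end{pmatrix}\qquad\text{and}\qquad r=\begin{pmatrix}1&0\\0&\omega\end{pmatrix}.$$
Since $\Phi\circ r=\Phi$ and $\Psi\circ r=\omega\Psi$, the element $r$ normalizes $N$.

\begin{lem}\label{lem:N}
With this notation:
\begin{itemize}
\item[(a)] $N$ has order $16$, and its diagonal elements are the scalars in $\mub_4$.
\item[(b)] Let $(z_0,w_0)\neq(0,0)$. The form $z_0\Phi+w_0\Psi$ is separable if $w_0^3+64z_0^3\neq0$. Otherwise, it is the square of a separable quadratic form.
\end{itemize}
\end{lem}

\begin{proof}
The forms $\Phi$ and $\Psi$ are coprime, so $\Phi/\Psi:\PM^1\to\PM^1$ has degree $4$.

(a) The scalars in $N$ form the group $\mub_4$, and $N/\mub_4$ acts faithfully on $\PM^1$ and preserves $\Phi/\Psi$. Hence $|N|\leqslant16$. The identities
\begin{align*}
(x+2y)^3+8(x-y)^3&=9x(x^2-2xy+4y^2),\\
(x+2y)^3-(x-y)^3&=9y(x^2+xy+y^2)
\end{align*}
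show that $s\in N$. So $N$ contains the three matrices
$$r^jsr^{-j}=\frac1{\sqrt3}\begin{pmatrix}1&2\omega^{-j}\\ \omega^j&-1\end{pmatrix}\qquad(j=0,1,2).$$
They are not diagonal and are pairwise non-proportional, which proves~(a).

(b) We have $\Phi-4\Psi=(x^2-2xy-2y^2)^2$. Applying $r$, we see that each of the three forms $\Phi-4\omega^j\Psi$ is the square of a separable quadratic form. This gives six ramification points of $\Phi/\Psi$, and there are no others by the Riemann--Hurwitz formula.
\end{proof}

The group $G=N\rtimes\langle r\rangle$ has order $48$ (it is the Shephard--Todd group $G_6$). We let it act on $\CM^4$ as follows. The subgroup $N$ acts naturally on $(x,y)$ and trivially on $(z,w)$, and
$$r\cdot(x,y,z,w)=(x,\omega y,\omega z,w).$$
Then $N$ fixes the equation of $\XC_t$ and $r$ multiplies it by $\omega$. So $G$ acts on $\XC_t$.

\subsection{Smoothness}

\begin{lem}\label{lem:smooth5}
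The surface $\XC_t$ is smooth.
\end{lem}

\begin{proof}
At a singular point $[x:y:z:w]$, we have
$$z\,\nabla\Phi(x,y)+w\,\nabla\Psi(x,y)=0\qquad\text{and}\qquad(\Phi(x,y),\Psi(x,y))=\nabla f_t(z,w).$$
As $\Phi$, $\Psi$ are coprime and $f_t$ is separable, the second equation shows that $(x,y)=0$ if and only if $(z,w)=0$. So neither pair is zero. By the first equation, $[x:y]$ is then a multiple root of the binary form $z\Phi+w\Psi$. Therefore $w^3+64z^3=0$ by Lemma~\ref{lem:N}(b), and $f_t(z,w)=0$ by the equation of $\XC_t$. This is impossible since $t\neq64$.
\end{proof}

\subsection{Lines meeting $\Lambda$}
A plane containing $\Lambda$ is given by $(z,w)=(z_0h,w_0h)$ for some $[z_0:w_0]\in\PM^1$, and has coordinates $[x:y:h]$. It cuts $\XC_t$ along $\Lambda$ and the residual quartic curve
\begin{equation}\label{eq:residual}
z_0\Phi(x,y)+w_0\Psi(x,y)=f_t(z_0,w_0)\,h^4.
\end{equation}

\begin{lem}\label{lem:20}
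Exactly $20$ lines of $\XC_t$ other than $\Lambda$ meet $\Lambda$.
\end{lem}

\begin{proof}
These are the lines contained in the curves~\eqref{eq:residual}. If $[z_0:w_0]$ is one of the five roots of $f_t$, then $z_0\Phi+w_0\Psi$ is separable, so the curve consists of four distinct lines, all different from $\Lambda$. Otherwise, the curve avoids the point $x=y=0$, so a line contained in it has an equation $h=l(x,y)$. Then $z_0\Phi+w_0\Psi$ would be a fourth power, contrary to Lemma~\ref{lem:N}(b).
\end{proof}

\subsection{Lines disjoint from $\Lambda$}
The lines of $\PM^3$ disjoint from $\Lambda$ are the lines
$$L_M:\quad\begin{pmatrix}x\\y\end{pmatrix}=M\begin{pmatrix}w\\z\end{pmatrix},$$
where $M$ is a $2\times2$ matrix (note the order of $w$ and $z$). The action of $G$ on them is given by
\begin{equation}\label{eq:action}
n\cdot L_M=L_{nM}\quad(n\in N),\qquad r\cdot L_M=L_{rMr^{-1}}.
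\end{equation}

\begin{lem}\label{lem:64}
Exactly $64$ lines of $\XC_t$ are disjoint from $\Lambda$.
\end{lem}

\begin{proof}
If $L_M\subset\XC_t$, then $M$ is invertible, for otherwise $f_t$ would be divisible by the fourth power of a linear form. So $N$ acts freely on the set of these lines.

Let us first take $M=\diag(\alpha,\beta)$. Since
$$z\,\Phi(\alpha w,\beta z)+w\,\Psi(\alpha w,\beta z)=\alpha^3(\alpha+\beta)\,zw^4+\beta^3(8\alpha-\beta)\,z^4w,$$
the line $L_M$ lies on $\XC_t$ if and only if $\alpha^3(\alpha+\beta)=1$ and $\beta^3(8\alpha-\beta)=t$. Writing $\beta=\rho\alpha$, these conditions become
$$\alpha^4(1+\rho)=1\qquad\text{and}\qquad P_t(\rho):=\rho^4-8\rho^3+t(\rho+1)=0.$$
A multiple root of $P_t$ satisfies $t=24\rho^2-4\rho^3$. Substituting this in $P_t(\rho)=0$ gives $\rho^2(\rho^2-4\rho-8)=0$. As
$$24\rho^2-4\rho^3=64-4(\rho-2)(\rho^2-4\rho-8),$$
this forces $t\in\{0,64\}$. So $P_t$ has four distinct roots, and none of them is $-1$ because $P_t(-1)=9$. We obtain exactly $16$ diagonal solutions $M$, forming four orbits under $\mub_4$. By Lemma~\ref{lem:N}(a), they lie in four different orbits under $N$. This gives a set $\Omega$ of $4\cdot16=64$ lines on $\XC_t$.

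Suppose now that $L_M\subset\XC_t$ has a non-trivial stabilizer in $G$. This stabilizer meets $N$ trivially, so it has order $3$ and is conjugate under $N$ to $\langle r\rangle$, by Sylow's theorem. By~\eqref{eq:action}, some $nM$ with $n\in N$ commutes with $r$ and is therefore diagonal. Thus $L_M\in\Omega$. Consequently, a line $L_M\subset\XC_t$ outside $\Omega$ would have a $G$-orbit of $48$ lines, disjoint from the $G$-stable set $\Omega$. Then $\XC_t$ would contain at least $1+20+64+48=133$ lines, contradicting Theorem~\ref{theo:RS}.
\end{proof}

\subsection{Variation with $t$}

\begin{lem}\label{lem:moduli}
A given surface is projectively equivalent to $\XC_t$ for only finitely many values of $t$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:N}(b), the curve~\eqref{eq:residual} is singular exactly when $[z_0:w_0]$ belongs to the set $\Sigma_t$ of the eight roots of $zw(w^3+tz^3)(w^3+64z^3)$. So the pair $(\XC_t,\Lambda)$ determines $\Sigma_t$ up to automorphisms of $\PM^1$. Five points of $\Sigma_t$ do not depend on $t$, so a given set of eight points is equivalent to $\Sigma_t$ for only finitely many $t$. Since a smooth quintic contains finitely many lines, the lemma follows.
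\end{proof}

\section{Dihedral groups and a surface of degree 10}\label{sec:10}

Consider the binary forms
$$q=x^2+y^2\qquad\text{and}\qquad a=xy(x^2-y^2)(x^4-6x^2y^2+y^4),$$
so that $8a(\cos\phi,\sin\phi)=\sin8\phi$. The product $aq$ is separable. Let $D$ be the dihedral reflection group of order $32$ generated by $\diag(1,-1)$ and the rotation of angle $\pi/8$. It fixes $q$, and $a\circ g=\theta(g)a$ for a non-trivial character $\theta:D\to\{\pm1\}$ with $\theta(-1)=1$.

We write points of $\CM^4$ as pairs $(u,v)$ with $u,v\in\CM^2$. Let $\tau=-3/\sqrt2$ and let $\YC=\ZC(F)$, where
$$F(u,v)=a(u)\bigl(q(u)+\tau q(v)\bigr)+a(v)\bigl(q(v)+\tau q(u)\bigr).$$
The surface $\YC$ is stable under the group
$$H=\{(g,g')\in D\times D\mid\theta(g)=\theta(g')\},$$
which has order $512$.

\begin{theo}\label{theo:10}
The surface $\YC$ is smooth and contains at least $356$ lines.
\end{theo}

The two assertions are proved in the next two subsections. Both use the identity
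\begin{equation}\label{eq:h}
F(u,\lambda gu)=a(u)q(u)\,h_{\theta(g)}(\lambda)\qquad(g\in D,\ \lambda\in\CM),
\end{equation}
where $h_\varepsilon(\lambda)=1+\tau\lambda^2+\varepsilon\tau\lambda^8+\varepsilon\lambda^{10}$.

\begin{lem}\label{lem:h}
For $\varepsilon=\pm1$, the polynomial $h_\varepsilon$ has ten distinct non-zero roots.
\end{lem}

\begin{proof}
Put $\mu=\varepsilon\lambda^2$, $\eta=\varepsilon\tau$ and $\nu=\mu+\mu^{-1}$. Then
$$h_\varepsilon(\lambda)=1+\eta\mu+\eta\mu^4+\mu^5=(1+\mu)\,\mu^2\bigl(\nu^2+(\eta-1)\nu-\eta-1\bigr).$$
The quadratic polynomial in $\nu$ has discriminant $(\eta+1)^2+4>0$. Its values at $\nu=2$ and $\nu=-2$ are $\eta+1$ and $5-3\eta$, which are non-zero. So there are five distinct non-zero roots $\mu$.
\end{proof}

\subsection{Smoothness}
At a singular point $(u,v)$ of $\YC$, we have
\begin{align*}
\bigl(q(u)+\tau q(v)\bigr)\nabla a(u)+\bigl(a(u)+\tau a(v)\bigr)\nabla q(u)&=0,\\
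\bigl(q(v)+\tau q(u)\bigr)\nabla a(v)+\bigl(a(v)+\tau a(u)\bigr)\nabla q(v)&=0.
\end{align*}
If $u=0$, the second equation reads $\nabla(aq)(v)=0$, so $v=0$. Hence $u\neq0$ and, by symmetry, $v\neq0$.

Let $J$ be the Jacobian determinant of $a$ and $q$. If $J(u)\neq0$, the first equation gives $q(u)=-\tau q(v)$ and $a(u)=-\tau a(v)$. The second one becomes $(1-\tau^2)\nabla(aq)(v)=0$, which is impossible. So $J(u)=0$, and likewise $J(v)=0$.

Now $J(\cos\phi,\sin\phi)$ is a non-zero multiple of $\cos8\phi$. So $D$ permutes transitively the eight roots of $J$ in $\PM^1$, and none of them is a root of $aq$. Therefore $v=\lambda_0gu$ for some $g\in D$ and $\lambda_0\in\CM$. By~\eqref{eq:h}, $\lambda_0$ is a multiple root of $h_{\theta(g)}$, contradicting Lemma~\ref{lem:h}. So $\YC$ is smooth.

\subsection{Three families of lines}
(1) The line spanned by $(u,0)$ and $(0,v)$ lies on $\YC$ if $a(u)=a(v)=0$ or if $q(u)=q(v)=0$. This gives $8^2+2^2=68$ lines.

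\medskip

(2) By~\eqref{eq:h}, the graph of $\lambda g$ lies on $\YC$ whenever $h_{\theta(g)}(\lambda)=0$. There are $16$ classes $g\in D/\{\pm1\}$, and they are pairwise non-proportional. By Lemma~\ref{lem:h}, this gives $160$ lines.

\medskip

(3) Let $\gamma=1+\sqrt2$. Then $\gamma+\gamma^{-1}=2\sqrt2$ and $\gamma^2+\gamma^{-2}=6$, so that
$$a=xy(x^2-\gamma^{-2}y^2)(x^2-y^2)(x^2-\gamma^2y^2)\qquad\text{and}\qquad\tau=-\frac{1+\gamma^4}{\gamma+\gamma^3}.$$
Take $u=(x,\sqrt\gamma\,y)$ and $v=(\sqrt\gamma\,x,y)$. Setting
$$e=\sqrt\gamma\,xy(x^2-\gamma y^2)(x^2-\gamma^{-1}y^2)\qquad\text{and}\qquad c=\gamma+\tau,$$
we have $1+\tau\gamma=-c\gamma^3$, and we get
\begin{align*}
a(u)&=e\,(x^2-\gamma^3y^2),& q(u)+\tau q(v)&=-c\,(\gamma^3x^2-y^2),\\
a(v)&=e\,(\gamma^3x^2-y^2),& q(v)+\tau q(u)&=c\,(x^2-\gamma^3y^2).
\end{align*}
Hence $F(u,v)=0$. In other words, $\YC$ contains the graph of $M=\diag(\gamma^{1/2},\gamma^{-1/2})$.

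An element $(g,g')$ of $H$ stabilizes this line if and only if $g'M=Mg$. In that case, the orthogonal matrix $g$ preserves $q\circ M=\gamma x^2+\gamma^{-1}y^2$, so $g$ is diagonal and $g'=g$. Since $D$ has four diagonal elements, the $H$-orbit of the line has $512/4=128$ elements.

\medskip

The lines in~(1) are not graphs. Those in~(2) are graphs of similitudes of $q$, while those in~(3) are not. So $\YC$ contains at least $68+160+128=356$ lines, and Theorem~\ref{theo:10} is proved.

\section{Weyl group of type $\mathrm D_5$ and a surface of degree 14}\label{sec:14}

\begin{theo}\label{theo:14}
There is a smooth surface of degree $14$ in $\PM^3(\CM)$ containing at least $772$ lines.
\end{theo}

We construct the surface in characteristic $13$, lift it together with its symmetries, and then apply Lemma~\ref{lem:lift} to some of its lines.

\subsection{Set-up}
Let $k$ be an algebraic closure of $\FM_{13}$ and let $\OC$ be its ring of Witt vectors. We endow $E=\ZM^6$, whose canonical basis is denoted by $(e_1,\dots,e_6)$, with the quadratic form
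$$Q=x_1^2+x_2^2+x_3^2+x_4^2+x_5^2+2x_6^2.$$
Let $W$ be the Weyl group of the root system $\{\pm e_i\pm e_j\mid1\leqslant i<j\leqslant5\}$, which is of type $\mathrm D_5$. Its derived subgroup $W'\simeq(\ZM/2\ZM)^4\rtimes\mathfrak A_5$ consists of its elements of determinant $1$. It is perfect, of order $960$.

Let $V=\OC^4$. Every unit of $\OC$ is a square, so we may identify $(E\otimes\OC,Q)$ with $\bigwedge^2V$ endowed with the Pl\"ucker form. The morphism $\SL(V)\to\SO(\bigwedge^2V)$ is an \'etale double cover, so it is surjective on $\OC$-points. Let $\Gamma\subset\SL(V)$ be the inverse image of $W'$. Its order $1920$ is prime to $13$.

Lines of $\PM(V_k)$ are identified with $2$-dimensional subspaces of $V_k$, and with points of the Klein quadric $\ZC(Q)\subset\PM(E\otimes k)$. We call a line \emph{rational} if the corresponding point belongs to $\PM(E\otimes\FM_{13})$.

\subsection{The surface}
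The next lemma is the classical correspondence between elliptic quadrics in $\PM^5$ and Hermitian surfaces (see~\cite[3.2.3]{PT}). We include a proof in order to keep track of $\Gamma$.

\begin{lem}\label{lem:hermitian}
There is a $\Gamma$-invariant form $f_0$ of degree $14$ on $V_k$ such that $\ZC(f_0)$ is smooth and contains all rational lines.
\end{lem}

\begin{proof}
Since $-2$ is not a square modulo $13$, the form $Q$ is not split over $\FM_{13}$. So the Frobenius map $\sigma$ of $E\otimes k$ exchanges the two families of planes of the Klein quadric. The Frobenius map attached to a basis of $V_k$ preserves each family. The two maps thus differ by a linear automorphism of the quadric exchanging the families, and such an automorphism is induced by an isomorphism $V_k\to V_k^*$. Hence there is a form $h(u,v)=\sum h_{ij}u_iv_j^{13}$, with $\det(h_{ij})\neq0$, such that
$$\sigma(L)=\{u\in V_k\mid h(u,L)=0\}$$
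for every line $L$. It is unique up to a scalar.

Put $f_0(u)=h(u,u)$. It vanishes on $L$ if $\sigma(L)=L$. Its partial derivatives $\sum_jh_{ij}u_j^{13}$ have no common non-trivial zero, so $\ZC(f_0)$ is smooth. As $W'$ commutes with $\sigma$, the group $\Gamma$ acts on $h$ by a character. This character is trivial on $-1$ and $W'$ is perfect, so it is trivial.
\end{proof}

Averaging any lift of $f_0$ over $\Gamma$, we get a $\Gamma$-invariant form $f$ of degree $14$ on $V$ which reduces to $f_0$. The scheme $\SC=\ZC(f)$ is proper and flat over $\OC$ with smooth special fiber, so its generic fiber is smooth.

\subsection{Lines that lift}

\begin{lem}\label{lem:roots}
Let $L_0$ be a rational line, with Pl\"ucker vector $p$. Then $L_0$ lifts to a line of $\SC$ in each of the following cases:
\begin{itemize}
\item[(a)] $p$ lies in the plane spanned by a root subsystem of type $\mathrm A_2$ or $\mathrm A_1\times\mathrm A_1$.
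\item[(b)] $p$ is orthogonal to a root subsystem of type $\mathrm A_3$.
\end{itemize}
\end{lem}

\begin{proof}
In each case, we find a subgroup $S$ of $\Gamma$ to which Lemma~\ref{lem:lift} applies.

(a) The plane is non-degenerate. Its second isotropic direction $p'$ corresponds to a line $L_0'$ such that $V_k=L_0\oplus L_0'$. A Coxeter element $c\in W'$ of the subsystem acts on $p$ and $p'$ by $\zeta$ and $\zeta^{-1}$, where $\zeta$ has order $3$ or $2$, and it acts trivially on the orthogonal of the plane. So a lift of $c$ to $\Gamma$ acts on $L_0$ and $L_0'$ by scalars $\xi$ and $\xi^{-1}$, with $\xi^2=\zeta$. Let $S$ be the group generated by this lift. Since $\xi^{14}=\zeta^7\neq1$, we have $\Sym^{14}(L_0^*)^S=0$. (This is the eigenspace argument of~\cite[Lem.~1.1]{E6}.)

(b) Let $S$ be the inverse image in $\Gamma$ of the rotation subgroup $\mathfrak A_4$ of the Weyl group of the subsystem. The involutions of $\mathfrak A_4$ are Coxeter elements of type $\mathrm A_1\times\mathrm A_1$, so their lifts have order $4$ by the computation in~(a). Hence $S$ is the binary tetrahedral group.

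Since $S$ fixes $p$, it acts with determinant $1$ on $L_0$, and therefore also on $V_k/L_0$. Its center acts by $-1$ on both spaces. The $2$-dimensional representations of $S$ with this central character are the natural one and its twists by the two characters of order $3$, and only the natural one has determinant $1$. So $L_0$ and $V_k/L_0$ are both isomorphic to the natural representation, and $\dim\Hom_S(L_0,V_k/L_0)=1$.

Finally, as $13$ does not divide $|S|$, the invariants of $S$ have the same dimensions as in characteristic $0$. There they are generated by Klein's forms of degrees $6$, $8$ and $12$. So $\dim\Sym^{14}(L_0^*)^S=1$.
\end{proof}

\subsection{Counting}
We now list points $[x_1:\dots:x_6]$ of $\ZC(Q)$ over $\FM_{13}$ to which Lemma~\ref{lem:roots} applies. Recall that a smooth conic over $\FM_{13}$ has $14$ points, and that $b^2+2c^2=0$ has no non-trivial solution in $\FM_{13}$.

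\medskip

(1) \emph{At least three of $x_1,\dots,x_5$ vanish.} Such a point is orthogonal to a subsystem of type $\mathrm D_3=\mathrm A_3$. These points lie on $10$ conics $x_i^2+x_j^2+2x_6^2=0$. Four of $x_1,\dots,x_5$ cannot vanish, so no point lies on two of the conics. We get $140$ points.

\medskip

(2) \emph{At least four of $x_1^2,\dots,x_5^2$ are equal.} Such a point is orthogonal to a subsystem $\{\varepsilon_ie_i-\varepsilon_je_j\}$ of type $\mathrm A_3$, where $i\neq j$ run over four indices and the $\varepsilon_i$ are signs. These points lie on $5\cdot8=40$ conics $4a^2+b^2+2c^2=0$, and $a\neq0$ at each of them. On each conic, the four points with $b=\pm a$ and $c=\pm2a$ lie on five of the conics, and the other ten points lie on only one. We get $40\cdot4/5+40\cdot10=432$ points.

\medskip

(3) \emph{The points $[1:\pm3:\pm9:0:0:0]$, up to permutation of $x_1,\dots,x_5$.} Since $1+3+9=0$ in $\FM_{13}$, each lies in the plane of a subsystem of type $\mathrm A_2$. There are $8$ of them for each of the $10$ possible supports, so we get $80$ points.

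\medskip

(4) \emph{The points $[1:\pm1:\pm5:\pm5:0:0]$, up to permutation of $x_1,\dots,x_5$.} Here $5^2=-1$, and each lies in the plane of a subsystem of type $\mathrm A_1\times\mathrm A_1$. There are $8$ of them for each of the $15$ choices of two disjoint pairs of indices, so we get $120$ points.

\medskip

The largest number of equal non-zero elements among $x_1^2,\dots,x_5^2$ is at least $4$ in~(2), and at most $2$ in the other three families. The points of~(1), (3) and~(4) have respectively three, two and one zeros among $x_1,\dots,x_5$. So the four families are disjoint, and they contain
$$140+432+80+120=772$$
points. By Lemma~\ref{lem:roots}, they give $772$ lines on the generic fiber of $\SC$, which are distinct because their reductions are. This smooth surface and these lines are defined over a finitely generated field of characteristic $0$. Embedding that field in $\CM$ proves Theorem~\ref{theo:14}.

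\begin{rema}
The same argument applies to the Weyl group of type $\mathrm D_6$ and the form $x_1^2+\dots+x_6^2$ over $\FM_7$. The signed permutations of $[1:1:1:1:1:3]$ and of $[1:2:4:0:0:0]$ then give $192+160=352$ lines on a smooth octic. This recovers the bound $\ell(8)\geqslant352$ of Boissi\`ere and Sarti~\cite{BS}.
\end{rema}

\end{document}
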